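\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact limits to the amplification of non-Markovianity by frequency modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies of sinusoidal driving indicate that modulating the frequency of a two-level system in a Lorentzian bath amplifies non-Markovianity (NM) mainly at weak coupling. We treat this problem analytically for arbitrary waveforms and arbitrary coupling. For the largest revival of the trace distance we obtain the exact optimum, which exhibits a sharp transition. Below a critical coupling $\gamma_c\simeq2.76$, in units of the spectral half-width, a single phase flip is optimal and beats every static detuning. From $\gamma_c$ onwards no modulation gives any gain. The total information backflow behaves differently: its maximum over modulations of amplitude at most $A$ is $A/2\pi+O(1)$ at every coupling, so it can be amplified without limit even in the strong-coupling regime. These results hold in the rotating wave approximation. For the largest revival we also bound the effect of counter-rotating terms, uniformly in time.
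\end{abstract}

\maketitle

\section{Introduction}

How much information can a control field retrieve from a given environment? Revivals of the distinguishability of quantum states are a standard signature of non-Markovian dynamics \cite{blp,pineda}, and a field applied to the system alone can create or suppress them. To use such revivals, one needs to know how large they can be made, and whether an observed lack of improvement reflects a poor choice of field or a true limit.

Poggi, Lombardo and Wisniacki \cite{poggi} studied a two-level system with sinusoidally modulated frequency in a Lorentzian bath. Scanning amplitude and frequency numerically, they found that the largest revival grows roughly tenfold at weak coupling and hardly at all at strong coupling. Mortezapour and Lo Franco \cite{mortezapour} later reported that the Breuer--Laine--Piilo (BLP) measure can increase at strong coupling, within a finite window of driving frequencies and most strongly at a zero of the Bessel function $J_0$. For the same model, Ansel \emph{et al.} \cite{ansel} mapped the reachable populations by numerical optimal control. In other spin-boson models, NM has been examined under optimized fields \cite{mangaud} and under periodic driving \cite{amati}. In particular, Follia, Vacchini and Breuer \cite{follia1,follia2} traced peaks of the BLP measure to quasienergy crossings, where small revivals accumulate over a long relaxation time. It is also known that decoupling pulses reverse the flow of information \cite{addis}. To our knowledge, none of these works determines the largest NM that a modulation can produce.

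Here we determine it for the model of Ref.~\cite{poggi}. We find the exact supremum of the largest revival over all waveforms and initial states, and prove that amplification is possible if and only if the coupling lies below a critical value. We then bound the BLP measure in terms of the driving amplitude and show that a square wave saturates the bound to leading order. The Supplementary Material contains the proofs. Decimal values are hand evaluations of the displayed formulas, and no proof relies on them.

\section{Model and methods}

We take $\hbar=1$ and use the half-width of the Lorentzian as the unit of frequency. In the rotating wave approximation (RWA) the Hamiltonian is
\begin{align}
H={}&[\Omega_0+\delta(t)]\sigma_+\sigma_-+\sum_k\omega_kb_k^\dagger b_k\nonumber\\
&+\sum_kg_k(\sigma_+b_k+\sigma_-b_k^\dagger).
\label{H}
\end{align}
The bath starts in its vacuum and has correlation function $g^2e^{-|t|-i\Omega_0t}$, with $g^2=\gamma_0/2$ and $\gamma_0>0$. The modulation $\delta(t)$ is any bounded measurable real function. Reference \cite{poggi} considers $\delta=\Delta\cos\omega_Dt$.

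The excited population of the system is multiplied by $|G|^2$ and its coherence, up to a phase, by $G$, where
\begin{equation}
G'=-gB,\qquad B'=gG-[1-i\delta(t)]B,
\label{GB}
\end{equation}
$G(0)=1$ and $B(0)=0$ \cite{garraway,ansel}. Here $B$ is the amplitude of a damped pseudomode. Eliminating it gives $G''+(1-i\delta)G'+\gamma_0G/2=0$, as in Ref.~\cite{poggi}. We write $x=|G|$, $y=|B|$ and $r^2=x^2+y^2$. Then $r>0$ at all finite times, and
\begin{equation}
(r^2)'=-2y^2 .
\label{loss}
\end{equation}

The trace distance between two evolving states is proportional to the initial separation of their Bloch vectors, so antipodal pure states suffice. If their axis is the unit vector $\mathbf n$ and $\alpha=n_z^2$, the distance is
\begin{equation}
D=f_\alpha(x),\qquad f_\alpha(x)=x\sqrt{1-\alpha+\alpha x^2}.
\end{equation}
An equatorial pair has $D=x$ and the polar pair has $D=x^2$. The largest revival (LR) \cite{pineda} and BLP \cite{blp} measures are
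\begin{align}
\Nc_{LR}&=\sup_\alpha\,\sup_{t_i\le t_f}\,[D(t_f)-D(t_i)],\\
\Nc_{BLP}&=\sup_\alpha\int_0^\infty(D')_+\,dt,
\end{align}
with $(a)_+=\max(a,0)$. A superscript ``eq'' or ``pol'' means that the pair is held fixed. Reference \cite{poggi} singles out the equatorial pair, but the best pair depends on the regime \cite{xu}, so we treat both the fixed and the optimized measures. For either measure the maximum amplification is
\begin{equation}
M(\gamma_0)=\frac{\sup_{\delta(\cdot)}\Nc}{\sup_{\delta=\mathrm{const}}\Nc}.
\end{equation}
This is the figure of merit of Ref.~\cite{poggi} with the restriction to sinusoids removed.

\section{Results}

We begin with the undriven system. For a constant detuning $\delta=\Delta$,
\begin{equation}
\Nc_{LR}\le\Nc_{BLP}\le\frac{4\gamma_0}{\sqrt{1+\Delta^2}}.
\label{static}
\end{equation}
On resonance and for $\gamma_0>1/2$, the solution is $G=e^{-t/2}[\cos(\kappa t/2)+\kappa^{-1}\sin(\kappa t/2)]$ with $\kappa=\sqrt{2\gamma_0-1}$. Thus $x$ falls to zero and revives to $e^{-\pi/\kappa}$.

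To state the result for the driven system, define
\begin{equation}
P(q)=g(1+q^2),\qquad t_\pm(q)=\int_0^q\frac{dv}{P(v)\pm v},
\end{equation}
and $T=t_++t_-$. These integrals are elementary. Let $q_2$ be the unique positive solution of
\begin{equation}
t_+(q_2)=\ln(2q_2/g),
\label{q2}
\end{equation}
and let $\gamma_c$ be the unique solution above $1/2$ of
\begin{equation}
\frac{\arctan\sqrt{2\gamma_c-1}}{\sqrt{2\gamma_c-1}}=\frac12\ln\frac{8}{\gamma_c},\qquad\gamma_c\simeq2.76 .
\label{gc}
\end{equation}
Our main result is
\begin{equation}
\sup_{\delta(\cdot)}\Nc_{LR}=
\begin{cases}
e^{-T(q_2)},&\gamma_0<\gamma_c,\\
e^{-\pi/\sqrt{2\gamma_0-1}},&\gamma_0\ge\gamma_c,
\end{cases}
\label{main}
\end{equation}
together with
\begin{equation}
M_{LR}>1\quad\text{if and only if}\quad\gamma_0<\gamma_c .
\label{iff}
\end{equation}

Below $\gamma_c$ the optimal protocol is an echo applied to the polar pair. The system stays on resonance for a time $t_-(q_2)$, receives a short detuning pulse of area $\pi$, and stays on resonance for a further time $t_+(q_2)$. A rectangular pulse of height $A$ comes within $2\pi(1+g)/A$ of the supremum. The sequence can be repeated, so the supremum over periodic modulations is the same. At and above $\gamma_c$, the undriven resonant system with an equatorial pair is already optimal.

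Fixing the equatorial pair leaves both the threshold (\ref{iff}) and the second line of Eq.~(\ref{main}) unchanged. For $\gamma_0<\gamma_c$ one finds instead
\begin{equation}
\sup_{\delta(\cdot)}\Nc_{LR}^{\rm eq}=\sqrt{\frac{P(q_1)-q_1}{P(q_1)+q_1}}\;e^{-T(q_1)/2},
\label{maineq}
\end{equation}
where $q_1$ is the unique positive solution of $4q_1^2e^{-t_+(q_1)}=g[P(q_1)+q_1]$.

As $\gamma_0\to0$, Eq.~(\ref{main}) becomes $(1-\ln2)\gamma_0+o(\gamma_0)$, and Eq.~(\ref{maineq}) gives half of this. In both cases the amplification has the finite limit
\begin{equation}
\lim_{\gamma_0\to0}M_{LR}=\frac{1-\ln2}{m_0},
\label{weak}
\end{equation}
where $m_0=\sup_{\Delta,\,t_i\le t_f}[\Gamma_\Delta(t_i)-\Gamma_\Delta(t_f)]$ and
\begin{equation}
\Gamma_\Delta(t)=\int_0^t(t-v)e^{-v}\cos(\Delta v)\,dv .
\end{equation}
Evaluating the first revival near its maximum at $\Delta\simeq6.5$ gives the estimate $m_0\simeq0.0123$. The limit (\ref{weak}) is then about $25$, compared with values of order $10$ reported for sinusoids \cite{poggi}.

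Counter-rotating terms leave these conclusions intact when $\Omega_0$ is large. Replace the coupling in Eq.~(\ref{H}) by $\sigma_x\sum_kg_k(b_k+b_k^\dagger)$, keeping the correlation function, and call the resulting trace distance $D_{\rm full}$. For all $|\delta|\le A$ and all initial pairs,
\begin{equation}
\sup_{t\ge0}|D_{\rm full}(t)-D(t)|\le\frac{c(A,\gamma_0)}{\Omega_0}.
\label{rwa}
\end{equation}
Equation (\ref{main}) is therefore also the optimum of the full model in the limit $\Omega_0\to\infty$ followed by $A\to\infty$.

We now return to the RWA and consider the BLP measure, for $|\delta|\le A$. If $A^2+2\gamma_0\le1$, no waveform produces any backflow. Otherwise
\begin{align}
\Nc_{BLP}^{\rm pol}&\le N_A\equiv\left[\exp\frac{2\pi}{\sqrt{A^2+2\gamma_0-1}}-1\right]^{-1},\label{blppol}\\
\Nc_{BLP}&\le N_A+\sqrt{\gamma_0/2}+1/2 .\label{blpall}
\end{align}
The first bound is an equality at $A=0$. Both are sharp to leading order at large $A$, since for every fixed $\gamma_0$
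\begin{equation}
\sup_{|\delta|\le A}\Nc_{BLP}=\frac{A}{2\pi}+O(1),\qquad A\to\infty .
\label{blp}
\end{equation}
The square wave $\delta=A\,\mathrm{sgn}\sin(At/2)$ achieves this law for every antipodal pair. In view of Eq.~(\ref{static}), $M_{BLP}=\infty$ at all couplings. The loss of amplification at strong coupling is thus a property of the largest revival and does not extend to the total backflow.

\section{Discussion}

The modulation affects $x$ and $y$ only through the relative phase of $G$ and $B$. It can therefore reverse the exchange between the system and the pseudomode, but it cannot make that exchange faster than on resonance. At weak coupling the pseudomode fills up to $y\simeq g$. After a phase flip it empties according to $y\simeq g(2e^{-t}-1)$, which takes a time $\ln2$. The population returned is $2g\int y\,dt=\gamma_0(1-\ln2)$.

The critical coupling also has a simple interpretation. For $\gamma_0>1/2$, free evolution empties the system, and a fraction $F=e^{-\arctan(\kappa)/\kappa}$ of the pseudomode amplitude $y$ then returns. Suppose the phase is flipped slightly earlier, when $x=\epsilon$. The revival starts higher, which costs $\epsilon$. However, the excitation spends a time $2\epsilon/(gy)$ less in the lossy mode, which raises the peak by $2\epsilon F/g$. The flip pays off when $2F>g$, and $2F=g$ is Eq.~(\ref{gc}). The proof shows that this local criterion decides the global problem.

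The growth of the BLP measure comes from many small revivals. Let $\delta=\Phi'(t)$ with $\Phi(t)=\varphi(\omega_Dt)$, where $\varphi$ is Lipschitz and $2\pi$-periodic, $\varphi(0)=0$, and $e^{-i\varphi}$ has zero mean. Let $Z(s)$ be the zero-mean primitive of $e^{-i\varphi(s)}$. Then, for every antipodal pair and as $\omega_D\to\infty$,
\begin{equation}
\int_0^\infty(D')_+dt=\omega_D\frac{V}{4I}+O(1),
\label{avg}
\end{equation}
where
\begin{equation}
V=\int_0^{2\pi}\bigl|\partial_s|Z|^2\bigr|\,ds,\qquad I=\int_0^{2\pi}|Z|^2ds .
\end{equation}
Each revival has size $\sim\gamma_0/\omega_D^2$, and the decay lasts a time $\sim\omega_D^2/\gamma_0$. The coupling cancels in the total. This accumulation is the mechanism identified in Ref.~\cite{follia1}, and Eq.~(\ref{avg}) gives its exact leading strength in the present model. The waveforms involved are known to suppress decay: the sinusoid with $J_0(\Delta/\omega_D)=0$ \cite{agarwal} and the square wave above \cite{ansel}.

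For the sinusoid at the first zero of $J_0$, Eq.~(\ref{avg}) gives $\Nc_{BLP}\ge0.14\,\Delta-O(1)$, close to the optimal slope $1/2\pi\simeq0.16$. Unbounded amplification therefore occurs even within the family of Ref.~\cite{poggi}. It is not captured by the averaged Hamiltonian used there, whose coupling vanishes at these points, or by an integration over a fixed time window.

\section{Concluding remarks}

We have found the largest revival that frequency modulation can produce in a Lorentzian bath, the protocol that produces it, and the exact coupling at which driving stops helping. We have also shown that the maximal total backflow is set, to leading order, by the driving amplitude alone. A large BLP value in a driven system therefore need not indicate a strongly coupled environment, which supports the use of the largest revival advocated in Refs.~\cite{pineda,poggi}.

Our results concern a vacuum bath and control of the level splitting. We have not treated transverse fields, finite temperature, or the BLP measure beyond the RWA, and the exact optima at a finite amplitude $A$ remain open.

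\begin{thebibliography}{99}
\bibitem{blp} H.-P. Breuer, E.-M. Laine, and J. Piilo, Phys. Rev. Lett. \textbf{103}, 210401 (2009).
\bibitem{pineda} C. Pineda, T. Gorin, D. Davalos, D. A. Wisniacki, and I. Garc\'ia-Mata, Phys. Rev. A \textbf{93}, 022117 (2016).
\bibitem{poggi} P. M. Poggi, F. C. Lombardo, and D. A. Wisniacki, arXiv:1705.01126.
\bibitem{mortezapour} A. Mortezapour and R. Lo Franco, arXiv:1801.02165.
\bibitem{ansel} Q. Ansel, J. Fischer, D. Sugny, and B. Bellomo, arXiv:2203.15553.
\bibitem{mangaud} E. Mangaud \emph{et al.}, arXiv:1711.05162.
\bibitem{amati} G. Amati, arXiv:2401.09298.
\bibitem{follia1} P. M. Follia, B. Vacchini, and H.-P. Breuer, arXiv:2510.25875.
\bibitem{follia2} P. Follia, H.-P. Breuer, and B. Vacchini, arXiv:2607.24406.
\bibitem{addis} C. Addis, F. Ciccarello, M. Cascio, G. M. Palma, and S. Maniscalco, arXiv:1502.02528.
\bibitem{garraway} B. M. Garraway, Phys. Rev. A \textbf{55}, 2290 (1997).
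\bibitem{xu} Z. Y. Xu, W. L. Yang, and M. Feng, Phys. Rev. A \textbf{81}, 044105 (2010).
\bibitem{agarwal} G. S. Agarwal, arXiv:quant-ph/9904087.
\bibitem{khaneja} N. Khaneja, T. Reiss, B. Luy, and S. J. Glaser, J. Magn. Reson. \textbf{162}, 311 (2003).
\bibitem{tamascelli} D. Tamascelli, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. \textbf{120}, 030402 (2018).
\bibitem{burgarth} D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum \textbf{6}, 737 (2022).
\end{thebibliography}

\onecolumngrid
\section{Supplementary Material}

The moduli $x$ and $y$ are locally Lipschitz. Differential relations below hold almost everywhere.

\subsection{Preliminary estimates}

\emph{Initial pairs.} The function $f_\alpha$ is increasing and convex, being a product of nonnegative, nondecreasing convex functions. It is also concave in $x^2$, being the geometric mean of $x^2$ and $1-\alpha+\alpha x^2$. Hence, on $(0,1]$,
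\begin{equation}
0\le xf_\alpha''\le f_\alpha'\le2 .
\label{fprop}
\end{equation}
For $0<x_i<x_f<1$, and with $c_j=1-x_j^2$,
\begin{equation}
2\,\partial_\alpha[f_\alpha(x_f)-f_\alpha(x_i)]=\frac{x_ic_i}{\sqrt{1-\alpha c_i}}-\frac{x_fc_f}{\sqrt{1-\alpha c_f}} .
\end{equation}
Since $c_i>c_f$, the ratio of the first term to the second increases with $\alpha$. The derivative can therefore change sign only from negative to positive, and the maximum is at $\alpha=0$ or $1$. The cases $x_i=0$ and $x_f=1$ follow by continuity. Thus $\Nc_{LR}=\max(\Nc_{LR}^{\rm eq},\Nc_{LR}^{\rm pol})$.

\emph{Uniform decay.} Let $|\delta|\le A$, $a=\re(\bar GB)$ and $1/\varepsilon=g+(1+A^2)/(2g)\ge\sqrt2$. By Eq.~(\ref{GB}),
\begin{equation}
a'\ge g(x^2-y^2)-\sqrt{1+A^2}\,xy\ge gx^2/2-y^2/\varepsilon .
\end{equation}
The function $E=r^2-\varepsilon a$ satisfies $r^2/2\le E\le3r^2/2$. Using $\varepsilon g\le1$, we get $E'\le-y^2-\varepsilon gx^2/2\le-\varepsilon gE/3$, so
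\begin{equation}
r(t)^2\le2e^{-\varepsilon gt/3}.
\label{decay}
\end{equation}

\emph{Constant detuning.} Let $z_1,z_2$ be the roots of $z^2+(1-i\Delta)z+g^2$, with $|z_2|\ge|z_1|$. Since $z_1=g^2\bar z_2/|z_2|^2$ and $z_1+z_2=-1+i\Delta$, we have $\re z_1<0$, $\re z_2\le-1/2$ and $|z_2|\ge\sqrt{1+\Delta^2}/2$. The solution obeys $G'=z_1G-z_1e^{z_2t}$, and therefore
\begin{equation}
(x')_+\le|z_1|e^{-t/2}\le\frac{\gamma_0\,e^{-t/2}}{\sqrt{1+\Delta^2}} .
\label{tail}
\end{equation}
Together with $f_\alpha'\le2$, this proves Eq.~(\ref{static}).

\subsection{Optimal largest revival}

\emph{Upper bound.} We reduce the dynamics to two moduli and use monotone functions of them, an approach known from relaxation-optimized spin transfer \cite{khaneja}. Write $x=r\cos\theta$, $y=r\sin\theta$ and $q=\tan\theta$, with $\theta\in[0,\pi/2]$. Then
\begin{equation}
\theta'=gu-\sin\theta\cos\theta,\qquad(\ln r)'=-\sin^2\theta,\qquad|u|\le1,
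\end{equation}
where $u=\re(\bar GB)/(xy)$ if $xy>0$. If $xy=0$, the angle $\theta$ is at an extremum, so its derivative vanishes wherever it exists, and we set $u=0$.

For $g>1/2$ we allow all $q\in[0,\infty]$. For $g\le1/2$, comparison with the solution for $u=1$ shows that $q<\bar q$ at all times, where $\bar q\le1$ is the smaller root of $P(q)=q$. On this allowed range define
\begin{equation}
R_\pm(\theta)=\exp\left[-\int_0^\theta\frac{\sin^2\vartheta\,d\vartheta}{g\pm\sin\vartheta\cos\vartheta}\right],\qquad U_+=rR_+,\qquad U_-=r/R_- .
\end{equation}
Differentiation gives
\begin{equation}
(\ln U_\pm)'=-\frac{g\sin^2\theta\,(1\pm u)}{g\pm\sin\theta\cos\theta}\le0 .
\label{mono}
\end{equation}
Put $K=R_+/\cos\theta$ and $X=R_-\cos\theta$. As functions of $q$, they satisfy
\begin{equation}
\partial_q\ln K=\frac{gq}{P+q},\quad\partial_q\ln X=-\frac{gq}{P-q},\quad K^2=\frac{P+q}{g}e^{-t_+},\quad X^2=\frac{g}{P-q}e^{-t_-}.
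\label{KX}
\end{equation}
In particular $K\ge1$, so $x\le U_+$. By Eq.~(\ref{mono}), $x(t_f)\le U_+(t_i)$ for $t_f\ge t_i$, and $r\le R_-(\theta)$ because $U_-(0)=1$. For $k=1$ (equatorial) and $k=2$ (polar) we conclude that
\begin{equation}
x(t_f)^k-x(t_i)^k\le r^k(R_+^k-\cos^k\theta)\le R_-^k(R_+^k-\cos^k\theta)=X^k(K^k-1)\equiv\ell_k(q),
\label{chain}
\end{equation}
with $r$, $\theta$ and $q$ evaluated at $t_i$.

\emph{Attainment.} With $\delta=0$, both $G$ and $B$ are initially positive and $u=1$. A given finite $q$ is then reached at time $t_-(q)$, with $U_-$ constant. After the flip $B\to-B$ we have $u=-1$, so $U_+$ stays constant until $y=0$, a time $t_+(q)$ later. Both inequalities in Eq.~(\ref{chain}) are then equalities.

Now replace the flip by $\delta=A$ for a time $\pi/A$. With $\Phi=\int_0^t\delta$, the vector $(G,Be^{-i\Phi})$ moves with speed at most $1+g$. The pulse thus realizes the flip with error at most $\pi(1+g)/A$, and the subsequent evolution is a contraction. The revival is at least $\ell_k(q)-k\pi(1+g)/A$. Hence the supremum over modulations equals $\sup_q\ell_k(q)$.

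\emph{Maximization.} From Eq.~(\ref{KX}),
\begin{equation}
\partial_q\ell_k=\frac{kgqX^k}{P-q}(1-h_k),\qquad h_k=\frac{2qK^k}{P+q},\qquad\partial_q\ln h_1=\frac{g}{q(P+q)} .
\end{equation}
So $h_1$ and $h_2=Kh_1=(2q/g)e^{-t_+}$ increase strictly from zero. Thus $\ell_k$ is maximal at the root $q_k$ of $h_k=1$ if there is one, and at $q=\infty$ otherwise. These are the roots $q_1,q_2$ of the main text. The root $q_2$ always exists because $h_2\to\infty$. For $g\le1/2$ both roots exist and lie below $\bar q$, because $h_k(\bar q)=K(\bar q)^k>1$. Substituting $K^k=(P+q)/(2q)$ and using Eq.~(\ref{KX}) gives
\begin{equation}
\ell_2(q_2)=e^{-T(q_2)},\qquad\ell_1(q_1)^2=\frac{P(q_1)-q_1}{P(q_1)+q_1}\,e^{-T(q_1)} .
\label{values}
\end{equation}

\emph{Critical coupling.} For $g>1/2$, the substitution $v\to1/v$ shows that $t_\pm(\infty)=2t_\pm(1)$. Direct integration gives $t_+(1)=\arctan(\kappa)/\kappa$ and $T(1)=\pi/\kappa$. It follows that
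\begin{equation}
h_1(\infty)=h_2(1)=\frac2g\,e^{-t_+(1)},\qquad\ell_1(\infty)=e^{-T(\infty)/2}=e^{-T(1)}=e^{-\pi/\kappa}.
\end{equation}
To see how $h_2(1)$ depends on $g$, write $P=g(1-v^2)+2gv^2$. Using $\partial_v[v/(P+v)]=g(1-v^2)/(P+v)^2$ and $P+v\ge(2g+1)v$, we obtain
\begin{equation}
g\,\partial_g\ln h_2(1)=-1+\int_0^1\frac{P\,dv}{(P+v)^2}\le-1+\frac1{2g+1}+\frac{2g}{(2g+1)^2}<0 .
\end{equation}
Moreover $h_2(1)=4/e>1$ at $g=1/2$, and $h_2(1)<1$ at $g=2$. So $h_2(1)=1$ has exactly one solution, and this condition is Eq.~(\ref{gc}).

For $\gamma_0\ge\gamma_c$, the function $\ell_1$ is increasing and has supremum $e^{-\pi/\kappa}$. Also $q_2\ge1$, so $\ell_2(q_2)\le e^{-T(1)}=e^{-\pi/\kappa}$. The resonant evolution attains this value, which proves the second line of Eq.~(\ref{main}) and $M_{LR}=M_{LR}^{\rm eq}=1$. For $\gamma_0<\gamma_c$, the root $q_1$ is finite and $q_2<1$. This proves Eq.~(\ref{maineq}).

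\emph{The polar pair is optimal below $\gamma_c$.} Introduce
\begin{equation}
d\mu=\frac{g\,dv}{v(P+v)},\qquad L(v)=\frac{2v}{P-v}=\frac{2}{g(v+1/v)-1}.
\end{equation}
On the allowed range, $L$ increases for $v<1$ and decreases for $v>1$, with $L(1/v)=L(v)$. We have $\partial_vT=2P/(P^2-v^2)$ and $\partial_v\ln[(P+v)/(P-v)]=2g(1-v^2)/(P^2-v^2)$. Equation (\ref{values}) therefore reads $-\ln\ell_1(q_1)=\int_0^{q_1}L\,d\mu$ and $-\ln\ell_2(q_2)=\int_0^{q_2}(1+v^2)L\,d\mu$. The identity $h_1(q_1)=h_1(q_2)K(q_2)$ gives $q_1>q_2$. Altogether,
\begin{equation}
\ln\frac{\ell_2(q_2)}{\ell_1(q_1)}=\int_{q_2}^{q_1}L\,d\mu-\int_0^{q_2}L\,v^2d\mu,\qquad\int_{q_2}^{q_1}d\mu=\int_0^{q_2}v^2d\mu .
\label{compare}
\end{equation}
If $q_1\le1/q_2$, then $L>L(q_2)$ in the first integral and $L<L(q_2)$ in the second. The masses are equal, so the difference is positive.

If $q_1>1/q_2$, which requires $g>1/2$, the substitution $v\to1/v$ maps $v^2d\mu$ on $(0,q_2)$ to $d\mu$ on $(1/q_2,\infty)$. Cancelling the common interval leaves $(q_2,1/q_2)$ and $(q_1,\infty)$, again with equal masses. On these, $L>L(q_2)$ and $L<L(q_2)$ respectively, and the difference is again positive. This proves the first line of Eq.~(\ref{main}).

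\emph{Strict amplification below $\gamma_c$.} Fix $k$. By Eqs.~(\ref{decay}) and (\ref{tail}), the static supremum over $(\Delta,t_i,t_f)$ is attained in a compact set. Suppose it equals $\ell_k(q_k)$. Then $q(t_i)=q_k\in(0,\infty)$, and Eq.~(\ref{chain}) is saturated. So $U_-$ is constant on $[0,t_i]$ and $U_+$ is constant on $[t_i,t_f]$. By Eq.~(\ref{mono}), $u=1$ just before $t_i$ and $u=-1$ just after. This is impossible, since $u$ is continuous where $xy>0$. The static supremum is therefore strictly smaller for both values of $k$, which completes the proof of Eq.~(\ref{iff}).

\emph{Weak coupling.} As $g\to0$ we have $\bar q/g\to1$. Uniformly for bounded $\beta$, Eq.~(\ref{KX}) gives $\ln K(g\beta)=g^2[\beta-\ln(1+\beta)]+O(g^4)$. Also $X\le1$, and $X(g\beta)\to1$ for each fixed $\beta<1$. Hence $\sup\ell_k=kg^2[1-\ln2+o(1)]$.

For constant detuning, $G'=-g^2\int_0^te^{-(1-i\Delta)(t-v)}G(v)\,dv$. This gives $x^k=1-kg^2\Gamma_\Delta(t)+O(g^4)$ on any fixed interval $[0,t_0]$, uniformly in $\Delta$. By Eq.~(\ref{tail}), later times contribute at most $4\gamma_0e^{-t_0/2}$. Letting $g\to0$ and then $t_0\to\infty$ shows that the static supremum is $kg^2[m_0+o(1)]$, which proves Eq.~(\ref{weak}).

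\subsection{Counter-rotating terms}

A Gaussian bath with correlation function $g^2e^{-|t|-i\Omega_0t}$ induces the same reduced dynamics as a single damped mode $b$, initially in its vacuum \cite{garraway,tamascelli}. In the frame rotating at $\Omega_0$, the generator for the system and this mode is $\mathcal L=\mathcal L_0-i[H_{\rm cr},\cdot\,]$, where
\begin{equation}
\mathcal L_0\varrho=-i[\delta\sigma_+\sigma_-+g(\sigma_+b+\sigma_-b^\dagger),\varrho]+2b\varrho b^\dagger-\{b^\dagger b,\varrho\},\qquad H_{\rm cr}=ge^{2i\Omega_0t}\sigma_+b^\dagger+\mathrm{h.c.}
\end{equation}
We integrate the fast term by parts, as in Ref.~\cite{burgarth}, and use Eq.~(\ref{decay}) to make the error uniform in time.

Let $\varrho$ and $\varrho_0$ evolve under $\mathcal L$ and $\mathcal L_0$ from $(\rho_1-\rho_2)\otimes|0\rangle\langle0|$. Let $|\psi\rangle$ be the unnormalized one-excitation state, of norm $r$, and let $|v\rangle$ be the joint ground state. Then $\varrho_0$ is a combination of $|\psi\rangle\langle\psi|-r^2|v\rangle\langle v|$, $|\psi\rangle\langle v|$ and $|v\rangle\langle\psi|$, with coefficients of modulus at most one. Thus $\|\varrho_0\|_1\le4r$.

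Put $S=ge^{2i\Omega_0t}\sigma_+b^\dagger/(2i\Omega_0)+\mathrm{h.c.}$, so that $S'=H_{\rm cr}$, and let $\mathcal S=-i[S,\cdot\,]$. The operator $\tilde\varrho=\varrho_0+\mathcal S\varrho_0$ satisfies
\begin{equation}
\tilde\varrho'-\mathcal L\tilde\varrho=(\mathcal S\mathcal L_0-\mathcal L\mathcal S)\varrho_0 .
\end{equation}
The right side involves at most three quanta of $b$. Its trace norm, like that of $\mathcal S\varrho_0$, is therefore at most $c_1r/\Omega_0$, where $c_1$ depends only on $A$ and $g$. The propagator of $\mathcal L$ contracts the trace norm, so Duhamel's formula gives
\begin{equation}
\|\varrho(t)-\varrho_0(t)\|_1\le\frac{c_1}{\Omega_0}\left(2+\int_0^\infty r\,dt\right).
\end{equation}
Equation (\ref{decay}) bounds the integral in terms of $A$ and $g$. Tracing out the mode proves Eq.~(\ref{rwa}).

\subsection{Upper bound on the total backflow}

Assume $\nu^2\equiv(A^2+2\gamma_0-1)/4>0$, so that $N_A=(e^{\pi/\nu}-1)^{-1}$. The zeros of $B$ are isolated, since $(Be^{-i\Phi})'=gGe^{-i\Phi}\ne0$ there. Between them, let $\zeta=gG/B$ and $\xi=\re\zeta$. Equation (\ref{GB}) gives
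\begin{equation}
(x^2)'=-2\xi y^2,\qquad(y^2)'=2(\xi-1)y^2,\qquad\zeta'=-g^2-\zeta^2+(1-i\delta)\zeta .
\end{equation}
Since $(\im\zeta)^2+\delta\,\im\zeta\ge-A^2/4$, the real part of the last equation implies $\xi'\ge-(\xi-\frac12)^2-\nu^2$. As in Sturm comparison theory, define a Pr\"ufer variable $\phi\in(0,\pi/\nu)$ by $\xi=\frac12+\nu\cot\nu\phi$. The inequality becomes
\begin{equation}
\phi'\le1 .
\label{prufer}
\end{equation}

Let $Y(\phi)=e^{-\phi/2}\sin\nu\phi$, so that $\partial_\phi\ln Y=\xi-1$, and let $\phi_0$ be the value at which $\xi=0$. Define
\begin{equation}
\Psi(\phi)=
\begin{cases}
2N_A\,Y(\phi)^{-2}\int_0^\phi Y^2,&\phi\le\phi_0,\\[3pt]
1-2(1+N_A)\,Y(\phi)^{-2}\int_\phi^{\pi/\nu}Y^2,&\phi\ge\phi_0 .
\end{cases}
\end{equation}
The two branches agree at $\phi_0$ if and only if
\begin{equation}
2N_A\int_0^{\pi/\nu}Y^2=Y(\phi_0)^2-2\int_{\phi_0}^{\pi/\nu}Y^2 .
\label{match}
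\end{equation}
To check this, set $\omega^2=\nu^2+1/4$ and $Q=(\partial_\phi Y+Y)^2+\omega^2Y^2$. Then $\partial_\phi Q=-2\omega^2Y^2$, and $Q$ equals $\nu^2$, $\omega^2Y(\phi_0)^2$ and $\nu^2e^{-\pi/\nu}$ at $0$, $\phi_0$ and $\pi/\nu$. Equation (\ref{match}) reduces to $N_A(1-e^{-\pi/\nu})=e^{-\pi/\nu}$, which holds.

Because $\ln Y$ is concave, for $a>0$ the ratio $Y(\phi-a)/Y(\phi)$ increases with $\phi$ and $Y(\phi+a)/Y(\phi)$ decreases. Writing the integrals in $\Psi$ as integrals over $a$ shows that both branches increase. Hence $0\le\Psi\le1$ and $\partial_\phi\Psi\ge0$. On both branches, $\partial_\phi(Y^2\Psi)=2Y^2[N_A-(-\xi)_+]$.

The function $W=y^2\Psi(\phi)$ satisfies $0\le W\le y^2$, so it extends continuously by zero to the zeros of $B$. By Eq.~(\ref{prufer}),
\begin{equation}
W'\le y^2[2(\xi-1)\Psi+\partial_\phi\Psi]=2N_Ay^2-\bigl((x^2)'\bigr)_+ .
\label{W}
\end{equation}
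We integrate this between consecutive zeros of $B$ and sum. Since $\int2y^2dt\le1$ by Eq.~(\ref{loss}), we obtain Eq.~(\ref{blppol}).

If $A^2+2\gamma_0\le1$, the bound holds for every larger $A$ with $\nu>0$. Letting $\nu\to0$ shows that $x$ never increases. At $A=0$, the revivals of $x^2$ have heights $e^{-2\pi n/\kappa}$ with $n\ge1$, and these sum to $N_A$.

For a general pair write $f=f_\alpha$ and $\chi(t)=f'(r)/(2r)$. Convexity, together with $r-x\le y$ and $|x'|\le gy$, gives
\begin{equation}
(D')_+\le f'(r)(x')_+\le\chi\left[\bigl((x^2)'\bigr)_++2gy^2\right].
\end{equation}
Also $f''\ge0$ and $r'=-y^2/r$ imply $\chi'\le\chi y^2/r^2\le\chi$. Inserting Eq.~(\ref{W}) and integrating $-\chi W'$ by parts,
\begin{equation}
\int_0^t(D')_+\le(N_A+g)\int_0^t2\chi y^2+\int_0^t\chi'W\le\left(N_A+g+\tfrac12\right)\int_0^t2\chi y^2 .
\end{equation}
Finally $2\chi y^2=-[f(r)]'$, so the last integral is at most one. This proves Eq.~(\ref{blpall}). Since $N_A<\nu/\pi$, it also proves the upper bound in Eq.~(\ref{blp}).

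\subsection{High frequency solution}

Let $\epsilon=1/\omega_D$ and $s=t/\epsilon$. The constants implied by $O(\cdot)$ depend on $g$ and $\varphi$, but not on $t$ or $\alpha$. The ratio $w=Be^{-i\Phi}/G$ obeys
\begin{equation}
w'=ge^{-i\Phi}-w+ge^{i\Phi}w^2,\qquad w(0)=0 .
\end{equation}
Let $Z_1$ be a periodic primitive of $Z$, and write $w=\epsilon gZ(s)-\epsilon^2gZ_1(s)+\eta$. Then
\begin{equation}
\eta'=-\eta+\epsilon^2gZ_1+ge^{i\Phi}w^2 .
\end{equation}
As long as $|w|\le3\epsilon g\max|Z|$, this gives $|\eta|\le|\eta(0)|e^{-t}+O(\epsilon^2)$, and hence $|w|\le2\epsilon g\max|Z|+O(\epsilon^2)$. For small $\epsilon$ the assumed bound therefore persists for all $t$, and
\begin{equation}
w=\epsilon g\,[Z+O(\epsilon+e^{-t})].
\end{equation}
We have $(\ln x)'=-g\,\re(e^{i\Phi}w)$, $(\ln r)'=-|w|^2/(1+|w|^2)$ and $\re(e^{i\varphi}Z)=\frac12\partial_s|Z|^2$. Consequently
\begin{equation}
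(\ln x)'=-\epsilon g^2\left[\tfrac12\partial_s|Z|^2+O(\epsilon+e^{-t})\right],\qquad(\ln r)'=-\epsilon^2g^2\left[|Z|^2+O(\epsilon+e^{-t})\right].
\end{equation}

Let $t_n=2\pi\epsilon n$, $r_n=r(t_n)$ and $a_n=g^2r_nf'(r_n)\le2g^2$. On $[t_n,t_{n+1}]$, both $x$ and $r$ equal $r_n[1+O(\epsilon^2)]$. By Eq.~(\ref{fprop}), $f'(x)$ and $f'(r)$ then equal $f'(r_n)[1+O(\epsilon^2)]$. Integrating over one period,
\begin{equation}
\int_{t_n}^{t_{n+1}}(D')_+dt=\epsilon^2a_n\left[\frac V4+O(\epsilon+e^{-t_n})\right],\qquad f(r_n)-f(r_{n+1})=\epsilon^3a_n\left[I+O(\epsilon+e^{-t_n})\right].
\end{equation}
The second relation telescopes to one, because $r\to0$ by Eq.~(\ref{decay}). Since $\sum_ne^{-t_n}=O(1/\epsilon)$, it yields $\epsilon^3\sum_na_n=1/I+O(\epsilon)$. Summing the first relation now proves Eq.~(\ref{avg}).

For the square wave, $\omega_D=A/2$ and $\varphi(s)=2|s|$ on $[-\pi,\pi]$. The primitive $Z=\int_0^se^{-i\varphi}$ is odd and periodic, with $|Z|=|\sin s|$. Thus $V=4$ and $I=\pi$, and Eq.~(\ref{avg}) gives $A/2\pi+O(1)$. This completes the proof of Eq.~(\ref{blp}).

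For the sinusoid, $\varphi=j\sin s$ with $j=\Delta/\omega_D$ and $J_0(j)=0$, and $Z=i\sum_{n\ne0}J_n(j)e^{-ins}/n$. This function vanishes at $s=\pm\pi/2$ but not identically, so $V>0$ at every zero of $J_0$. Moreover $|Z(0)|=|Z(\pi)|$, so $V\ge4|Z(0)|^2$. Parseval's identity then gives
\begin{equation}
\frac{V}{4I}\ge\frac{\left[\sum_{n\ge1,\ n\ \mathrm{odd}}J_n(j)/n\right]^2}{\pi\sum_{n\ge1}J_n(j)^2/n^2}.
\end{equation}
At $j\simeq2.405$ the right side is about $0.344$. Dividing by $j$ gives the slope $0.14$ quoted in the main text.

\end{document}
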